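\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{nonsec}[equation]{}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{On almost isometries of a conformally invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a mapping between proper subdomains of $\Rn$ which is $(1+\eps)$-bilipschitz for Ferrand's conformal invariant, with $\eps$ small, lies within relative distance $e^{-1/\sqrt\eps}$ of a diffeomorphism between the same domains with linear dilatation at most $1+C(n)\sqrt\eps$. This is a stable form of the conformality of isometries, conjectured by Ferrand, Martin and Vuorinen and recently proved by Zhang. We also find an asymptotically sharp relation between accuracy and dilatation, and show that in the plane the exponent $1/2$ is best possible for the local form of the theorem.
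\end{abstract}

\maketitle

\section{Introduction}

Ferrand's conformal invariant \cite{f1} assigns to two distinct points $x,y$ of a proper subdomain $D$ of $\Rn$, $n\geq2$, the number
$$
\lambda_D(x,y)=\inf_{C_x,C_y}M(\Delta(C_x,C_y;D)).
$$
Here $C_x$ and $C_y$ run over the curves in $D$ which start at $x$ and $y$ and tend to the boundary of $D$ in $\overline{\mathbb R}{}^n$. We set $\lambda_D(x,x)=\infty$. The associated metric is $\lambda_D^{1/(1-n)}$, see \cite{f2}. For $U\subset D$, we call a mapping $f:U\to D'$ \emph{$(1+\eps)$-bilipschitz for $\lambda$} if
\begin{equation}\label{bilip}
(1+\eps)^{-1}\lambda_D(x,y)\leq\lambda_{D'}(f(x),f(y))\leq(1+\eps)\lambda_D(x,y),\qquad x,y\in U.
\end{equation}
Every $(1+\eps)$-quasiconformal mapping of $D$ onto $D'$ has this property.

Ferrand, Martin and Vuorinen \cite{fmv} found that a Lipschitz condition in this metric does not imply quasiconformality, and they conjectured that isometries are nevertheless conformal. Kl\'en, Vuorinen and Zhang \cite{kvz} proved that an isometric homeomorphism has linear dilatation $H(f)\leq256$. Very recently Zhang \cite{z2} settled the conjecture by replacing $256$ with $1$. The corresponding problem for the modulus metric was solved in \cite{bp,ps,z1}.

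These results concern exact isometries. The proofs in \cite{kvz,z2} let $y$ tend to $x$, and in this limit the error permitted by \eqref{bilip} is unbounded for every $\eps>0$. For $n\neq4$, Sullivan's theory provides quasiconformal approximations of homeomorphisms \cite{tv1}, but it does not make the dilatation close to $1$. We will show that the conformality of isometries is stable, uniformly over all domains and in every dimension.

Throughout, $D$ and $D'$ are proper subdomains of $\Rn$, and $d_D(x)=d(x,\partial D)$. The letters $c$ and $C$ denote small and large positive constants which depend only on $n$. Mappings may reverse orientation. Our first result is the following.

\begin{theorem}\label{thm-stable}
Let $0<\eps\leq c$ and let $f:D\to D'$ be $(1+\eps)$-bilipschitz for $\lambda$. Then there is a smooth diffeomorphism $g$ of $D$ onto $D'$ such that
$$
H(g)\leq1+C\sqrt\eps\qquad\text{and}\qquad |g(x)-f(x)|\leq e^{-1/\sqrt\eps}\,d_{D'}(f(x)),\quad x\in D.
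$$
\end{theorem}

This follows from a more precise local statement, in which $f$ need not be injective, continuous or even measurable. We write $\Lambda_D=\lambda_D/c_n$, where $c_n$ is the constant of the spherical cap inequality \eqref{cap}.

\begin{theorem}\label{thm-main}
Let $\beta\geq0$ and $L>0$ satisfy $\beta+1/L\leq c$, and put $h=Le^{-L}$. Let $U\subset D$ be open and let $f:U\to D'$ be any mapping with
\begin{equation}\label{hyp}
\bigl|\min\{\Lambda_{D'}(f(x),f(y)),L\}-\min\{\Lambda_D(x,y),L\}\bigr|\leq\beta,\qquad x,y\in U.
\end{equation}
Then there is a smooth embedding $g$ of $U_h=\{x\in D:\overline{\Bn}(x,2hd_D(x))\subset U\}$ into $D'$ such that
\begin{equation}\label{dil}
H(g)\leq1+2\beta+C(\beta^2+1/L)
\end{equation}
and
\begin{equation}\label{close}
|g(x)-f(x)|\leq h\,d_{D'}(f(x)),\qquad x\in U_h.
\end{equation}
If $U=D$, then $g$ maps $D$ onto $D'$.
\end{theorem}

In particular, domains which are close in the Gromov--Hausdorff distance of their Ferrand metrics are diffeomorphic and almost conformally equivalent.

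\begin{corollary}\label{cor-gh}
Let $0<\eta\leq c$. Suppose that some mapping $f:D\to D'$ satisfies
$$
\bigl|\lambda_{D'}(f(x),f(y))^{1/(1-n)}-\lambda_D(x,y)^{1/(1-n)}\bigr|\leq\eta,\qquad x,y\in D.
$$
Then there is a diffeomorphism $g$ of $D$ onto $D'$ with $H(g)\leq1+C\eta^{(n-1)/(2n-1)}$.
\end{corollary}

Condition \eqref{bilip} implies \eqref{hyp} with $\beta=\eps L$, for every $L$. The next theorem shows that the resulting estimates are sharp.

\begin{theorem}\label{thm-sharp}
Let $0<\eps\leq c$.

{\rm(1)} Let $\eps^{-1/2}\leq L\leq c/\eps$. Every $D$ has a self-homeomorphism $f$ which is $(1+\eps)$-bilipschitz for $\lambda$ and such that every quasiconformal $g$ satisfying \eqref{close}, with $U=D=D'$, has
$$
H(g)\geq1+2\eps L\bigl(1-C(\eps L+L^{-1/2})\bigr).
$$

{\rm(2)} Let $n=2$. There are domains $D,D'$, a disk $U\subset D$ and a mapping $f:U\to D'$ which is $(1+\eps)$-bilipschitz for $\lambda$ and such that every quasiconformal $g$ satisfying \eqref{close} for some $L\geq2\log(1/\eps)$ has $H(g)\geq1+c\sqrt\eps$.
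\end{theorem}

By part (1) with $L=\eps^{-1/2}$, the dilatation in Theorem \ref{thm-stable} has the optimal order for the stated accuracy, in every domain. If $\eps L\to0$ and $\eps L^2\to\infty$, the best bound for $H(g)$ is $1+(2+o(1))\eps L$, so the coefficient $2$ in \eqref{dil} is exact. For $n=2$, the best bound for $H(g)-1$ in the local problem is comparable to $\sqrt\eps+\eps L$ throughout the range $2\log(1/\eps)\leq L\leq c/\eps$. (For $L<\eps^{-1/2}$, the upper bound comes from the mapping $g$ belonging to $L=\eps^{-1/2}$.)

Two questions remain open. We have not proved part (2) for $n\geq3$. We also do not know whether a mapping which satisfies \eqref{bilip} on all of $D$ has a coarser approximation with $H(g)\leq1+C\eps$.

The proof uses the logarithmic twist and the radial stretching which are also the tools of \cite{z2}. By \cite[Theorem 1.2]{z2}, the dependence of $\lambda_D(x,y)$ on the direction of $y-x$ is $O(L^{-1/2})$ when $|x-y|=e^{-L}d_D(x)$. A semiconcavity argument improves this to $O(L^{-1})$, which is what the exponent $1/2$ requires. We then smooth $f$ at a single scale. The idea of constructing homeomorphisms from mappings which are locally close to similarities appears in \cite{tv2}.

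\section{Notation and preliminaries}

The open ball with center $x$ and radius $r$ is $\Bn(x,r)$, and $\Bn(r)=\Bn(0,r)$. The unit sphere is $S^{n-1}$. We put $H(g)=\sup_xH(x,g)$, where $H(x,g)$ is the linear dilatation. If $Dg(x)$ exists and is invertible, $H(x,g)$ is the ratio of its largest and smallest singular values.

We denote by $M(\Delta(E,F;G))$ the conformal modulus of the family of curves joining $E$ and $F$ in $G$. Suppose that $G$ contains the ring $\{a<|z-x|<b\}$ and that $E$ and $F$ meet every sphere $|z-x|=t$, $a<t<b$. The spherical cap inequality \cite[Theorem 10.12]{va} states that
\begin{equation}\label{cap}
M(\Delta(E,F;G))\geq c_n\log(b/a).
\end{equation}
Here $c_n$ is the best constant, and $c_2=2/\pi$.

A \emph{potential} for $E,F\subset G$ is a function $u:G\to[0,1]$ which equals $0$ on $E$, equals $1$ on $F$, and has an upper gradient in $L^n(G)$. Such a function is measurable \cite[Theorem 1.11]{jjrrs}. It belongs to $W^{1,n}_{\rm loc}(G)$, and its minimal weak upper gradient is $|\nabla u|$, see \cite[Appendix A]{bb}. The equality of modulus and capacity \cite[Theorem 7.31]{he} therefore reads
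\begin{equation}\label{modcap}
M(\Delta(E,F;G))=\inf_uI(u),\qquad I(u)=\int_G|\nabla u|^n,
\end{equation}
where $u$ runs over the potentials. Euclidean bilipschitz mappings carry potentials to potentials.

Let $r_D(x,y)=|x-y|/d_D(x)$, and let $\tau_n$ be the capacity of the Teichm\"uller condenser. As in \cite[Lemma 3.1]{kvz}, domain monotonicity and the estimate \cite[15.13]{avv} for the punctured space give $\lambda_D(x,y)\leq\tau_n(r_D(x,y)/2)$ for all $x\neq y$. The function $\tau_n$ is decreasing, and by \cite[Theorem 7.26]{vu},
$$
\tau_n(s)\leq c_n\log\bigl(4+8(1+\sqrt{1+s})/s\bigr).
$$
Thus $\tau_n(r/2)\leq c_n\log(40/r)$ for $r\leq1$. Together with \eqref{cap} this yields
\begin{equation}\label{rough}
\log^+\frac1{r_D(x,y)}\leq\Lambda_D(x,y)\leq\log^+\frac1{r_D(x,y)}+4,\qquad x,y\in D.
\end{equation}
We will work with the symmetric function
$$
\Psi_D(x,y)=\Lambda_D(x,y)+\log|x-y|,\qquad x\neq y.
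$$

The remaining facts are needed only for Theorem \ref{thm-sharp}(2). For $z\in\mathbb C\setminus\{0,1\}$, let $p(z)$ be the infimum of $M(\Delta(E,F;\overline{\mathbb C}))$ over continua $E\ni0,1$ and $F\ni z,\infty$. The solution of Teichm\"uller's problem (\cite{sch}, \cite[Theorem 5.2]{ku}, see also \cite{hv}) is
$$
p(z)=\frac2{\operatorname{Re}\bigl(\K'(k)/\K(k)\bigr)},\qquad k^2=\frac1z,\quad\operatorname{Re}z\geq\frac12.
$$
Here $\K,\K'$ are the principal branches of the complete elliptic integrals, with boundary values when $k^2>1$. Put $\zeta=1-1/z$. The expansion of the nome gives $\pi\K(k)/\K'(k)=\log(16/\zeta)+O(|\zeta|)$ as $\zeta\to0$. Hence
\begin{equation}\label{teich}
\frac{p(z)}{c_2}=\ell+\frac{\alpha^2}{\ell}+O(|\zeta|),\qquad \ell=\log\frac{16}{|\zeta|},\quad\alpha=\arg\zeta\in[-\pi,\pi].
\end{equation}

If the boundary of a plane domain $D$ in $\overline{\mathbb C}$ is finite, then
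\begin{equation}\label{finite}
\lambda_D(x,y)=\min_{a,b\in\partial D,\ a\neq b}p(z_{ab}),\qquad 1-\frac1{z_{ab}}=\frac{(y-x)(a-b)}{(y-a)(x-b)}.
\end{equation}
Indeed, $z_{ab}$ is the image of $y$ under the M\"obius map which takes $a,x,b$ to $0,1,\infty$. The inequality $\leq$ follows from domain monotonicity and the formula $\lambda_{\mathbb C\setminus\{0\}}(1,z)=\min\{p(z),p(1/z)\}$ of \cite[Section 2]{kvz}. Conversely, any curves $C_x,C_y$ end at points $a,b\in\partial D$. The modulus is infinite by \eqref{cap} if $a=b$. Otherwise it is at least $p(z_{ab})$, because a finite set does not affect moduli.

\section{Proof of main theorems}

We begin with the behavior of $\Psi_D$ near the diagonal. The radial part of the next proposition is essentially \cite[(1.4)]{z2}, and we include its proof. The improvement lies in the angular part.

\begin{proposition}\label{prop-lip}
Let $x\in D$, $T\geq1$ and $0<|y-x|,|z-x|\leq e^{-T}d_D(x)$. Then
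$$
|\Psi_D(x,y)-\Psi_D(x,z)|\leq\frac CT\left(\left|\log\frac{|y-x|}{|z-x|}\right|+\angle(y-x,z-x)\right).
$$
\end{proposition}

\begin{proof}
We may assume that $x=0$ and $d_D(0)=1$. For $t\geq1$ and $\xi\in S^{n-1}$ put
$$
q(t,\xi)=\Psi_D(0,e^{-t}\xi)=\Lambda_D(0,e^{-t}\xi)-t.
$$
Then $0\leq q\leq4$ by \eqref{rough}. Fix $t$, $\xi$ and $0<\eta\leq1$. By \eqref{modcap} there are curves from $0$ and $e^{-t}\xi$ to $\partial D$, and a potential $u$ for them, with
$$
I(u)\leq\lambda_D(0,e^{-t}\xi)+\eta\leq c_nt+C.
$$
Write the points of the ring $\{e^{-t}<|z|<1\}$ as $e^{-s}\zeta$, where $(s,\zeta)\in Z=(0,t)\times S^{n-1}$. Put $P=|\nabla_\zeta u|$ and $Q=\partial_su$. The energy of $u$ in this ring is $\int_Z(P^2+Q^2)^{n/2}$.

Both curves cross the ring. Applying \eqref{cap} and \eqref{modcap} to $u(s/N,\zeta)$ on $(0,Nt)\times S^{n-1}$, we get $N\int_Z(P^2+Q^2/N^2)^{n/2}\geq c_nNt$. Letting $N\to\infty$ gives
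\begin{equation}\label{excess}
c_nt\leq\int_ZP^n\leq\int_Z(P^2+Q^2)^{n/2}\leq c_nt+C.
\end{equation}
We now deform $u$ by bilipschitz homeomorphisms of $\Rn$ which fix $0$ and every point outside the unit ball. Such mappings preserve $D$ and the class of curves tending to $\partial D$.

First let $1/2\leq a\leq2$. Let $\Phi$ map $e^{-s}\zeta$ to $e^{-as}\zeta$ for $0\leq s\leq t$, and let it be a dilation on $\Bn(e^{-t})$. Then
$$
I(u\circ\Phi^{-1})-I(u)=\int_Z\bigl(w(a)-w(1)\bigr),\qquad w(a)=a(P^2+Q^2/a^2)^{n/2}.
$$
Differentiation shows that
$$
|w'(a)-P^n|\leq CQ^2(P^2+Q^2)^{n/2-1}\leq C\bigl((P^2+Q^2)^{n/2}-P^n\bigr).
$$
By \eqref{excess},
$$
\lambda_D(0,e^{-at}\xi)\leq I(u\circ\Phi^{-1})\leq I(u)+(a-1)c_nt+C|a-1|.
$$
Letting $\eta\to0$, we obtain $q(at,\xi)\leq q(t,\xi)+C|a-1|$. Interchanging the two radii and subdividing the interval between them, we conclude that
\begin{equation}\label{radial}
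|q(t,\xi)-q(t',\xi)|\leq C|t-t'|/T,\qquad t,t'\geq T.
\end{equation}

Next let $R_\alpha$ be the rotation through the angle $\alpha$ in a fixed two-dimensional subspace, and put $\varphi(\alpha)=q(t,R_\alpha\xi)$. For $|\alpha|\leq1$, let $\Phi_\alpha$ map $e^{-s}\zeta$ to $e^{-s}R_{\alpha s/t}\zeta$ for $0\leq s\leq t$, and let $\Phi_\alpha=R_\alpha$ on $\Bn(e^{-t})$. Let $V$ be the derivative of $u$ along the vector field on $S^{n-1}$ which generates $R_\alpha$. Then $|V|\leq P$. The energy of $u\circ\Phi_\alpha^{-1}$ in the ring is
$$
\int_Z\bigl(P^2+(Q-\alpha V/t)^2\bigr)^{n/2},
$$
and its energy elsewhere equals that of $u$. The second derivative of the integrand with respect to $\alpha$ is at most $Ct^{-2}(P^2+Q^2)^{n/2}$. Hence, by \eqref{excess},
$$
I(u\circ\Phi_\alpha^{-1})+I(u\circ\Phi_{-\alpha}^{-1})\leq2I(u)+C\alpha^2/t.
$$
We let $\eta\to0$. Since $\xi$ was arbitrary, it follows that
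$$
\varphi(\theta+\alpha)+\varphi(\theta-\alpha)-2\varphi(\theta)\leq2C_0\alpha^2/t,\qquad\theta\in\mathbb R,\ |\alpha|\leq1,
$$
with $C_0=C_0(n)$. The function $\varphi(\theta)-C_0\theta^2/t$ is locally bounded and locally midpoint concave, and hence concave. So for each $\theta$ there is a number $m$ such that
$$
\varphi(\theta+\alpha)\leq\varphi(\theta)+m\alpha+C_0\alpha^2/t\qquad\text{for all }\alpha\in\mathbb R.
$$
As $\varphi$ has period $2\pi$, the choices $\alpha=\pm2\pi$ give $|m|\leq2\pi C_0/t$. Thus $\varphi$ is Lipschitz with constant $2\pi C_0/t$. Together with \eqref{radial}, this proves the proposition.
\end{proof}

\begin{lemma}\label{lem-two}
Let $x\in D$, $T\geq1$ and $0<R\leq e^{-T}d_D(x)/5$. There is a number $a$ with $0\leq a-\log d_D(x)\leq4$ such that, for distinct $y,z\in\Bn(x,R)$,
$$
|\Psi_D(y,z)-a|\leq\frac CT\log\frac{6R}{|y-z|}.
$$
\end{lemma}

\begin{proof}
Fix $w$ with $|w-x|=2R$ and put $a=\Psi_D(x,w)$. The bounds for $a$ follow from \eqref{rough}. We have $R\leq|y-w|\leq3R\leq e^{-T}\min\{d_D(y),d_D(w)\}$. Proposition \ref{prop-lip} with center $y$ compares $\Psi_D(y,z)$ with $\Psi_D(y,w)$, and with center $w$ it compares $\Psi_D(w,y)$ with $\Psi_D(w,x)$. Since $\Psi_D$ is symmetric and $\log(6R/|y-z|)\geq1$, the lemma follows.
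\end{proof}

The following lemma goes back to John \cite{j}.

\begin{lemma}\label{lem-john}
Let $0\leq\gamma\leq c$, and let $F:\Bn(2)\to\Rn$ satisfy $\bigl||F(y)-F(z)|-|y-z|\bigr|\leq\gamma$ for all $y,z$. Then $|F-S|\leq C\gamma$ for some Euclidean isometry $S$.
\end{lemma}

\begin{proof}
We may assume that $F(0)=0$. The polarization identity gives $|F(y)\cdot F(z)-y\cdot z|\leq C\gamma$. The Gram--Schmidt process therefore yields an orthonormal basis $v_1,\dots,v_n$ with $|v_i-F(e_i)|\leq C\gamma$. Then $|F(y)\cdot v_i-y_i|\leq C\gamma$, and we take $S(y)=\sum y_iv_i$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm-main}.}
Put $\gamma=\beta+1/L$ and $\omega=\beta^2+1/L$. We may assume that $\gamma$ is as small as we need, depending only on $n$. Note that $\gamma^2\leq2\omega\leq2\gamma$ and $\gamma h\geq e^{-L}$.

For $y,z\in U$ write $\varrho=r_D(y,z)$ and $\varrho'=r_{D'}(f(y),f(z))$. Let $[t]$ denote the point of the interval $[e^{-L},1]$ nearest to $t$. By \eqref{rough} and \eqref{hyp},
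\begin{equation}\label{coarse}
e^{-5}[\varrho]\leq[\varrho']\leq e^5[\varrho].
\end{equation}
In particular, if $e^{-L}\leq\theta<e^{-5}$ and one of $\varrho,\varrho'$ is at most $\theta$, then the other is at most $e^5\theta$.

Fix a dense sequence in $U$. For $y\in U$, let $f_1(y)$ be the value of $f$ at the first term of this sequence which lies in $\Bn(y,e^{-L}d_D(y))$. Then $f_1$ is a Borel mapping, and by \eqref{coarse},
\begin{equation}\label{borel}
|f_1(y)-f(y)|\leq e^{5-L}d_{D'}(f(y)).
\end{equation}

\smallskip
\emph{Step 1: distances in a small ball.}
Fix $x\in U_h$ and put
$$
r=hd_D(x),\qquad r'=hd_{D'}(f(x)),\qquad B=\Bn(x,2r).
$$
By \eqref{coarse}, $f(B)\subset B'=\Bn(f(x),3e^5r')$. For $y\in B$, the ratios $d_D(y)/d_D(x)$ and $d_{D'}(f(y))/d_{D'}(f(x))$ thus lie between $1/2$ and $2$. Lemma \ref{lem-two} with $T=L/2$ applies to $B$ in $D$ and to $B'$ in $D'$. Let $a$ and $a'$ be the resulting numbers and put $s=e^{a'-a}$. Then $e^{-4}\leq sr/r'\leq e^4$. We claim that
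\begin{equation}\label{dist}
\bigl|s^{-1}|f_1(y)-f_1(z)|-|y-z|\bigr|\leq\beta|y-z|+C\omega r,\qquad y,z\in B.
\end{equation}
By \eqref{borel} we have $|f_1-f|\leq Csr/L$ in $B$, so it suffices to prove \eqref{dist} for $f$.

If $\varrho\leq e^{6-L}$, then both $|y-z|$ and $s^{-1}|f(y)-f(z)|$ are at most $Cr/L$ by \eqref{coarse}, and the claim holds. Suppose that $\varrho>e^{6-L}$. Then $\Lambda_D(y,z)\leq L-2$ by \eqref{rough}, so \eqref{hyp} gives
$$
|\Lambda_{D'}(f(y),f(z))-\Lambda_D(y,z)|\leq\beta.
$$
Moreover $\varrho'\geq e^{-5}\varrho$ by \eqref{coarse}, whence $r'/|f(y)-f(z)|\leq Cr/|y-z|$. Subtracting the two estimates given by Lemma \ref{lem-two}, we obtain
$$
\left|\log\frac{|f(y)-f(z)|}{s|y-z|}\right|\leq\beta+\kappa,\qquad\kappa=\frac CL\log\frac{12r}{|y-z|}.
$$
Since $r/|y-z|\leq CL$, we have $\kappa\leq1$ and $e^{\beta+\kappa}-1\leq\beta+C\beta^2+C\kappa$. As $\kappa|y-z|\leq Cr/L$, this proves \eqref{dist}.

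By \eqref{dist} and Lemma \ref{lem-john}, there is a similarity $S$ with ratio $s$ such that
\begin{equation}\label{sim}
|f_1-S|\leq C\gamma sr\qquad\text{in }B.
\end{equation}

\smallskip
\emph{Step 2: the mapping $g$.}
Let $\tilde d$ be a regularized distance \cite[Chapter VI, Theorem 2]{st}, that is, a smooth function on $D$ with $c\,d_D\leq\tilde d\leq d_D$ and $|\nabla\tilde d|\leq C$. Fix a smooth, nonnegative, radially decreasing function $\phi$ with support in the unit ball and integral $1$. Define
$$
G(y,\rho)=\int\phi(w)f_1(y+\rho w)\,dw,\qquad g(y)=G(y,h\tilde d(y)).
$$
Let $x,r,s,S$ be as in Step 1. For $y\in\Bn(x,r/2)$ we have $cr\leq h\tilde d(y)\leq5r/4$. Hence $g$ is defined and smooth in $\Bn(x,r/2)$, and there it involves only the values of $f_1$ in $B$. Since $S$ is affine and $\phi$ is radial,
$$
G(y,\rho)-S(y)=\rho^{-n}\int\phi\Bigl(\frac{z-y}\rho\Bigr)\bigl(f_1(z)-S(z)\bigr)\,dz.
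$$
By \eqref{sim}, at $\rho=h\tilde d(y)$ this expression has norm at most $C\gamma sr$, and its first derivatives in $y$ and $\rho$ have norm at most $C\gamma s$. Therefore
\begin{equation}\label{c1}
|g-S|\leq C\gamma sr,\quad\|Dg-DS\|\leq C\gamma s,\quad\|Dg-D_yG\|\leq Chs\qquad\text{in }\Bn(x,r/2).
\end{equation}
In particular, $g$ is an injective local diffeomorphism in $\Bn(x,r/2)$. From \eqref{borel}, \eqref{sim} and \eqref{c1} we also get
\begin{equation}\label{closer}
|g(x)-f(x)|\leq C\gamma h\,d_{D'}(f(x)),\qquad x\in U_h.
\end{equation}
This proves \eqref{close} and shows that $g(U_h)\subset D'$.

\smallskip
\emph{Step 3: the dilatation.}
Replacing $f_1$ by $S^{-1}\circ f_1$ replaces $g$ by $S^{-1}\circ g$ and does not change $H(x,g)$. So in this step we may assume that $S$ is the identity and $s=1$. Put
$$
v=f_1-\mathrm{id},\qquad\rho=h\tilde d(x),\qquad X=D_yG(x,\rho)-\mathrm{Id}.
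$$
Let $\nu$ be a unit vector. Suppose that $y,z\in B$ and $y-z=l\nu$ with $l>0$, and put $b=v(y)-v(z)$. Then
$$
0\leq|l\nu+b|-l-b\cdot\nu\leq|b|^2/(2l).
$$
By \eqref{dist} and \eqref{sim}, it follows that
\begin{equation}\label{strain}
|(v(y)-v(z))\cdot\nu|\leq\beta l+C\omega r+C\gamma^2r^2/l.
\end{equation}
Let $w^*=w-2(w\cdot\nu)\nu$. As $\partial_\nu\phi$ is odd under this reflection,
$$
X\nu\cdot\nu=\frac1\rho\int_{w\cdot\nu>0}(-\partial_\nu\phi(w))\,\bigl(v(x+\rho w)-v(x+\rho w^*)\bigr)\cdot\nu\,dw.
$$
In this half-space $0\leq-\partial_\nu\phi(w)\leq C\,w\cdot\nu$, and integration by parts gives
$$
\int_{w\cdot\nu>0}(-\partial_\nu\phi(w))\,2(w\cdot\nu)\,dw=1.
$$
We apply \eqref{strain} with $l=2\rho\,w\cdot\nu$. Since $\rho\geq cr$, we obtain
$$
|X\nu\cdot\nu|\leq\beta+C\omega+C\gamma^2\leq\beta+C\omega.
$$
Now $\|X\|\leq C\gamma$, so $|\nu+X\nu|$ differs from $1+X\nu\cdot\nu$ by at most $C\gamma^2$. Using the last inequality in \eqref{c1} and $h\leq\omega$, we conclude that
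$$
\bigl||Dg(x)\nu|-1\bigr|\leq\beta+C\omega
$$
for every unit vector $\nu$. This implies \eqref{dil}.

\smallskip
\emph{Step 4: injectivity and surjectivity.}
Suppose that $x,y\in U_h$ and
$$
|g(x)-g(y)|\leq\gamma h\,d_{D'}(g(x)).
$$
By \eqref{closer}, the values of $d_{D'}$ at $f(x),g(x),g(y),f(y)$ differ by at most a factor $2$, and $r_{D'}(f(x),f(y))\leq C\gamma h$. By \eqref{coarse},
\begin{equation}\label{back}
|x-y|\leq C\gamma h\,d_D(x)<h\,d_D(x)/2.
\end{equation}
We saw in Step 2 that $g$ is injective in $\Bn(x,hd_D(x)/2)$. Hence $g$ is injective in $U_h$, and so it is an embedding.

Finally let $U=D$, so that $U_h=D$. The set $g(D)$ is open. Suppose that $g(x_k)$ converges to a point of $D'$. Then \eqref{back} applies to $x_m,x_k$ for a fixed large $m$ and all $k\geq m$. Thus a subsequence of $(x_k)$ converges in $D$, and $g(D)$ is closed in $D'$. Since $D'$ is connected, $g(D)=D'$. \hfill$\Box$
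\end{nonsec}

For an isometry we may take $\beta=0$ and let $L\to\infty$. Then $f$ is a nonconstant locally uniform limit of quasiconformal mappings whose dilatations tend to $1$. Hence $f$ is conformal, which recovers \cite[Theorem 1.1]{z2}.

\begin{nonsec}{\bf Proof of Theorem \ref{thm-stable} and Corollary \ref{cor-gh}.}
If $t'\leq(1+\eps)t$, then $\min\{t',L\}\leq\min\{t,L\}+\eps L$. So \eqref{bilip} implies \eqref{hyp} with $\beta=\eps L$. Theorem \ref{thm-stable} follows by taking $L=2/\sqrt\eps$, because $Le^{-L}\leq e^{-L/2}$.

The function $t\mapsto\min\{t^{1-n}/c_n,L\}$ is Lipschitz on $[0,\infty)$ with constant $CL^{n/(n-1)}$. Hence the hypothesis of Corollary \ref{cor-gh} implies \eqref{hyp} with $\beta=C\eta L^{n/(n-1)}$. We take $L=\eta^{-(n-1)/(2n-1)}$, so that $\beta=C/L$, and apply Theorem \ref{thm-main}. \hfill$\Box$
\end{nonsec}

For the lower bounds we use Gr\"otzsch's length--volume argument in the following form. Let $J=\operatorname{diag}(1,-1,\dots,-1)$ and $A_b=\mathrm{Id}+bJ$.

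\begin{lemma}\label{lem-grotzsch}
Let $0\leq b,\theta\leq1/2$, and let $g$ be quasiconformal in a neighborhood of the cube $\mathcal Q=[-\rho,\rho]^n$. If $|g-A_b|\leq\theta\rho$ in $\mathcal Q$, then $H(g)\geq1+2b-C\theta$.
\end{lemma}

\begin{proof}
Each segment crossing $\mathcal Q$ parallel to $e_1$ has an image of length at least $2\rho(1+b-\theta)$, and $g$ is absolutely continuous on almost all of these segments. Write $|\cdot|$ for volume. By H\"older's inequality,
\begin{align*}
(1+b-\theta)^n|\mathcal Q|&\leq\int_{\mathcal Q}\|Dg\|^n\leq H(g)^{n-1}|g(\mathcal Q)|\\
&\leq H(g)^{n-1}(1+b+\theta)(1-b+\theta)^{n-1}|\mathcal Q|.
\end{align*}
Hence $H(g)\geq(1+b)/(1-b)-C\theta$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm-sharp}(1).}
We may assume that $0\in D$ and $d_D(0)=1$. The assumptions on $L$ force $L\geq1/c$, so $L$ is large. Put $T=\sqrt L$ and $\rho_j=e^{-L+jT}$ for $j=1,2,3$. For a number $0<b\leq\eps L$ to be chosen below, let
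$$
f(z)=z+v(z),\qquad v(z)=b\min\Bigl\{1,\frac1T\log^+\frac{\rho_2}{|z|}\Bigr\}Jz.
$$
Then $|v|\leq b\rho_2$, and $v$ is Lipschitz with constant $b(1+1/T)$. So $f$ is a self-homeomorphism of $D$. It equals $A_b$ in $\Bn(\rho_1)$ and the identity outside $\Bn(\rho_2)$. We claim that
\begin{equation}\label{example}
\left|\log\frac{\Lambda_D(f(x),f(y))}{\Lambda_D(x,y)}\right|\leq\frac bL\Bigl(1+Cb+\frac CT\Bigr),\qquad x\neq y.
\end{equation}

By symmetry we may assume that $|x|<\rho_2$. For $\rho_3\leq\rho\leq1$ put
$$
\Phi_\rho(z)=z+\min\{1,(2-2|z|/\rho)^+\}\,v(x).
$$
The Lipschitz constant of $\Phi_\rho-\mathrm{id}$ is at most $2be^{-T}\leq Cb/(LT)$. So $\Phi_\rho$ is a quasiconformal mapping of $D$ onto itself which changes $\Lambda_D$ by a factor of at most $1+Cb/(LT)$. If $|y|\geq\rho_3$, then $\Phi_{\rho_3}$ agrees with $f$ at $x$ and $y$, and \eqref{example} follows.

If $|y|<\rho_3$, then $\Phi_1$ takes the pair $x,y$ to the pair $f(x),y+v(x)$. The vectors from $f(x)$ to $y+v(x)$ and to $f(y)$ are $y-x$ and $y-x+v(y)-v(x)$. They differ by at most $b(1+1/T)|y-x|$, and their lengths are at most $4\rho_3\leq e^{-L/2}d_D(f(x))$. Proposition \ref{prop-lip} gives
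$$
|\Lambda_D(f(x),f(y))-\Lambda_D(f(x),y+v(x))|\leq b(1+Cb+C/T).
$$
Both terms on the left are at least $L-4T$ by \eqref{rough}. This proves \eqref{example}.

Now take $b=\eps L\bigl(1-C_1(\eps L+L^{-1/2})\bigr)$, with $C_1=C_1(n)$ so large that the right side of \eqref{example} is at most $\log(1+\eps)$. For small $c$ we have $b>0$, and $f$ is $(1+\eps)$-bilipschitz for $\lambda$. If $g$ satisfies \eqref{close}, then Lemma \ref{lem-grotzsch} applies with $\rho=\rho_1/\sqrt n$ and $\theta=CLe^{-T}$. Since $\eps\geq L^{-2}$, we have $\theta\leq CL^{-3/2}\leq C\eps L^{1/2}$, and the required bound follows. \hfill$\Box$
\end{nonsec}

\begin{nonsec}{\bf Proof of Theorem \ref{thm-sharp}(2).}
In complex notation $A_\sigma w=w+\sigma\bar w$. Let $\delta>0$ be small and let $N\geq1/\delta$ be an integer. For $\sigma\in\{0,\delta\}$, let $V_\sigma$ consist of the $2N$ points of the ellipse $|A_\sigma w|=1$ whose arguments are multiples of $\pi/N$. Put
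$$
D_\sigma=\mathbb C\setminus\{1/w:w\in V_\sigma\}.
$$
We claim that for distinct $x,y\in\mathbb B^2(2\delta^2)$ and $\xi=y-x$,
\begin{equation}\label{ellipse}
\Lambda_{D_\sigma}(x,y)=\bigl(1+O(\delta^2)\bigr)\ell_\sigma(\xi),\qquad\ell_\sigma(\xi)=\log\frac{8|A_\sigma\xi|}{|\xi|^2}.
\end{equation}
All implied constants in this proof are absolute.

Let $a,b$ be distinct boundary points of $D_\sigma$, one of which may be $\infty$, and put $w=1/b-1/a$. Then $|A_\sigma w|\leq2$, and $1-1/z_{ab}=\xi w(1+O(\delta^2))$ in \eqref{finite}. By \eqref{teich},
$$
\frac{p(z_{ab})}{c_2}=\ell+\frac{\alpha^2}\ell+O(\delta^2),\qquad\ell=\log\frac{16}{|\xi w|},\quad\alpha=\arg(\xi w)\in[-\pi,\pi].
$$
The angle between $w$ and $\bar\xi$ is $|\alpha|$, and $|A_\sigma\bar\xi|=|A_\sigma\xi|$. The function $\theta\mapsto\log|A_\sigma e^{i\theta}|$ is Lipschitz with constant $C\delta$. Hence
$$
\ell=\ell_\sigma(\xi)+\log\frac2{|A_\sigma w|}+O(\delta|\alpha|)\geq\ell_\sigma(\xi)-C\delta|\alpha|\geq\pi.
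$$
The function $\ell+\alpha^2/\ell$ increases for $\ell\geq\pi$. So for every pair $a,b$,
$$
\ell+\frac{\alpha^2}\ell\geq\ell_\sigma(\xi)-C\delta|\alpha|+\frac{\alpha^2}{\ell_\sigma(\xi)}\geq\Bigl(1-\frac{C^2\delta^2}4\Bigr)\ell_\sigma(\xi).
$$
On the other hand, we can choose $1/b=-1/a\in V_\sigma$ with $|\alpha|\leq\pi\delta$. For this pair $|A_\sigma w|=2$ and $\ell+\alpha^2/\ell\leq\ell_\sigma(\xi)+C\delta^2$. Now \eqref{finite} gives \eqref{ellipse}.

For $k=1,2$ we have $\log(|A_\delta^k\xi|/|\xi|)=k\delta\operatorname{Re}(\bar\xi/\xi)+O(\delta^2)$. Therefore
$$
\ell_\delta(A_\delta\xi)=\log\frac{8|A_\delta^2\xi|}{|A_\delta\xi|^2}=\ell_0(\xi)+O(\delta^2).
$$
Let $D=D_0$, $D'=D_\delta$, $U=\mathbb B^2(\delta^2)$ and $f=A_\delta|_U$. By \eqref{ellipse}, $f$ is $(1+C_2\delta^2)$-bilipschitz for $\lambda$, where $C_2$ is an absolute constant. We choose $\delta=\sqrt{\eps/C_2}$.

If $L\geq2\log(1/\eps)$, then $h\leq2\eps^2\log(1/\eps)$, and $U_h$ contains the square $[-\delta^2/2,\delta^2/2]^2$. For $g$ satisfying \eqref{close}, Lemma \ref{lem-grotzsch} applies in this square with $b=\delta$ and $\theta\leq C\eps\log(1/\eps)$. For small $\eps$ it gives
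$$
H(g)\geq1+2\delta-C\eps\log(1/\eps)\geq1+c\sqrt\eps,
$$
as required. \hfill$\Box$
\end{nonsec}

\begin{thebibliography}{99}

\bibitem{avv} G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen, \emph{Conformal Invariants, Inequalities, and Quasiconformal Maps}, Wiley, New York, 1997.

\bibitem{bp} D. Betsakos and S. Pouliasis, \emph{Isometries for the modulus metric are quasiconformal mappings}, Trans. Amer. Math. Soc. 372 (2019), 2735--2752.

\bibitem{bb} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, Z\"urich, 2011.

\bibitem{f1} J. Lelong-Ferrand, \emph{Invariants conformes globaux sur les vari\'et\'es riemanniennes}, J. Differential Geom. 8 (1973), 487--510.

\bibitem{f2} J. Ferrand, \emph{Conformal capacities and extremal metrics}, Pacific J. Math. 180 (1997), 41--49.

\bibitem{fmv} J. Ferrand, G. J. Martin and M. Vuorinen, \emph{Lipschitz conditions in conformally invariant metrics}, J. Anal. Math. 56 (1991), 187--210.

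\bibitem{hv} V. Heikkala and M. Vuorinen, \emph{Teichm\"uller's extremal ring problem}, Math. Z. 254 (2006), 509--529.

\bibitem{he} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{jjrrs} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, K. Rogovin, S. Rogovin and N. Shanmugalingam, \emph{Measurability of equivalence classes and $\mathrm{MEC}_p$-property in metric spaces}, Rev. Mat. Iberoam. 23 (2007), 811--830.

\bibitem{j} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. 14 (1961), 391--413.

\bibitem{kvz} R. Kl\'en, M. Vuorinen and X. Zhang, \emph{On isometries of conformally invariant metrics}, J. Geom. Anal. 26 (2016), 914--923.

\bibitem{ku} G. V. Kuz'mina, \emph{Moduli of families of curves and quadratic differentials}, Proc. Steklov Inst. Math. 139 (1982).

\bibitem{ps} S. Pouliasis and A. Yu. Solynin, \emph{Infinitesimally small spheres and conformally invariant metrics}, J. Anal. Math. 143 (2021); arXiv:1812.04651.

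\bibitem{sch} M. Schiffer, \emph{On the modulus of doubly-connected domains}, Quart. J. Math. Oxford Ser. 17 (1946), 197--213.

\bibitem{st} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{tv1} P. Tukia and J. V\"ais\"al\"a, \emph{Lipschitz and quasiconformal approximation and extension}, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 303--342.

\bibitem{tv2} P. Tukia and J. V\"ais\"al\"a, \emph{Extension of embeddings close to isometries or similarities}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 153--175.

\bibitem{va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{vu} M. Vuorinen, \emph{Conformal Geometry and Quasiregular Mappings}, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem{z1} X. Zhang, \emph{Isometries for the modulus metric in higher dimensions are conformal mappings}, Sci. China Math. 64 (2021).

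\bibitem{z2} X. Zhang, \emph{On the conformality of isometries of Ferrand's conformally invariant metric}, arXiv:2612.38349 (2026).

\end{thebibliography}

\end{document}
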